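\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pz}{\textup{(P$_0$)}}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Vanishing discount without measures]{The vanishing discount limit for monotone Hamilton--Jacobi systems: \\ a proof without measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Ishii's theorem that the solutions of a discounted, weakly coupled system of convex Hamilton--Jacobi equations converge as the discount factor tends to zero. The main observation is that a subsolution of the limit system which lies below one discounted solution lies below all those with a smaller discount factor. This takes one convex combination and one use of the comparison principle, and it replaces Mather measures, duality and optimal trajectories. The same proof covers convex nonlinear coupling.
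\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n$ be the flat torus and let $\I=\{1,\dots,m\}$. This note is about the system
\begin{equation}\tag{P$_\lambda$}\label{P}
\lambda v^\lambda+Bv^\lambda+H[v^\lambda]=0\quad\text{in }\T^n
\end{equation}
for a function $v^\lambda\colon\T^n\to\R^m$, that is,
\[
\lambda v_i^\lambda(x)+\sum_{j\in\I}b_{ij}(x)v_j^\lambda(x)+H_i(x,Dv_i^\lambda(x))=0
\quad\text{for }(x,i)\in\T^n\times\I .
\]
The data are a discount factor $\lambda\ge0$, a coupling matrix $B=(b_{ij})\in C(\T^n)^{m\times m}$ and Hamiltonians $H_i\in C(\T^n\times\R^n)$. Solutions are understood in the viscosity sense. The vanishing discount problem asks whether $v^\lambda$ has a limit as $\lambda\to0+$. Convergent subsequences are easy to find. The difficulty is that \Pz{} may have many solutions, so that different subsequences might have different limits.

For a single convex coercive equation, convergence is due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, who used Mather measures built from optimal curves. For second-order equations, such measures were constructed by the adjoint method in \cite{MT} and by convex duality in \cite{IMT}. Davini and Zavidovique \cite{DZ} treated systems with constant coupling by means of random curves. Ishii \cite[Theorem~9]{I1} proved convergence for every monotone matrix $B(x)$, assuming that \Pz{} is solvable. He represents $v^\lambda$ by Green--Poisson measures, obtained from a minimax theorem, and derives Mather measures from them as weak limits. Ishii and Jin \cite{IJ} extended this method to nonlinear coupling. Recently, Ni and Zavidovique \cite[Appendix~A]{NZ} gave a short proof for a single equation, in which the Mather measures come from time averages along truncated calibrated curves.

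All of these proofs identify the limit through measures. We prove Ishii's theorem (Theorem~\ref{main} below) by comparing two discount factors directly. If $w$ is a subsolution of \Pz{} and $w\le v^\delta$, then for $0<\lambda\le\delta$ the function
\[
\Bigl(1-\frac\lambda\delta\Bigr)w+\frac\lambda\delta\,v^\delta
\]
lies above $w$ and is a subsolution of \eqref{P}. Hence $w\le v^\lambda$. Applied to an accumulation point of $(v^\lambda)$ lowered by a small constant, this shows that every accumulation point lies below every other one.

The closest argument known to us is that of Cannarsa, Gaubert, Mendico and Quincampoix \cite[Section~3]{CGMQ}, who study the rescaled functions $\lambda v^\lambda$ for a single equation without coercivity. They too lower an accumulation point, combine it with one fixed discounted solution, and conclude by comparison. In the present setting $\lambda v^\lambda$ simply tends to zero, and the question concerns the next order. Convex combinations of subsolutions are a classical tool in uniqueness proofs; see \cite{I0}. Our preliminary lemmas are standard, and the reduction to an inequality between two accumulation points is the one made in \cite{I1}. What we believe to be new is Proposition~\ref{key} and its use to prove that inequality.

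We now list the hypotheses. Inequalities between vectors are componentwise, $\one=(1,\dots,1)$, and $\|u\|=\sup_{x,i}|u_i(x)|$. The Hamiltonians are convex and coercive:
\begin{gather}
\tag{H}\label{H} p\mapsto H_i(x,p)\ \text{ is convex for each }(x,i)\in\T^n\times\I,\\
\tag{C}\label{C} \min_{(x,i)\in\T^n\times\I}H_i(x,p)\to\infty\quad\text{as }|p|\to\infty.
\end{gather}
The coupling is monotone: for $x\in\T^n$, $r\in\R^m$ and $k\in\I$,
\begin{equation}\tag{M}\label{M}
r_k=\max_{i\in\I}r_i\ge0\quad\Longrightarrow\quad (B(x)r)_k\ge0 .
\end{equation}
For the convergence theorem we also require that
\begin{equation}\tag{E}\label{E}
\text{\Pz{} admits a solution.}
\end{equation}
Conditions \eqref{C}, \eqref{M} and \eqref{E} are those of \cite{I1}. The Hamiltonians there have the form $\max_{\xi\in\Xi}[-g_i(x,\xi)\cdot p-L_i(x,\xi)]$, with $\Xi$ a compact metric space and $g_i$, $L_i$ continuous. They are therefore continuous and satisfy \eqref{H}.

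The functions $v^\lambda$ are defined by the following classical result (see \cite{EL,IK}), whose derivation from Perron's method is recalled in Section~2.

\begin{theorem}\label{exist}
Assume \eqref{H}, \eqref{C} and \eqref{M}. For each $\lambda>0$, the system \eqref{P} has exactly one solution $v^\lambda$, and $v^\lambda\in\Lip(\T^n)^m$.
\end{theorem}

Section~2 contains the standard material, including a proof of the comparison principle. Section~3 compares two discount factors, and Section~4 proves convergence. The last two sections are complements: Section~5 gives a formula for the limit, and Section~6 deals with nonlinear coupling.

\section{Subsolutions and comparison}

In Sections~2--5 we assume \eqref{H}, \eqref{C} and \eqref{M}. Put
\[
F_i(x,p,r)=(B(x)r)_i+H_i(x,p),\qquad
F[u]=\bigl(F_i(x,Du_i(x),u(x))\bigr)_{i\in\I},
\]
so that \eqref{P} reads $\lambda v^\lambda+F[v^\lambda]=0$. We shall use only the following properties of the continuous functions $F_i$.
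\begin{enumerate}
\item[(F1)] $F_i(x,p,r)\to\infty$ as $|p|\to\infty$, uniformly for $x\in\T^n$ and bounded $r$.
\item[(F2)] $F_i(x,p,r)$ is convex in $(p,r)$.
\item[(F3)] If $r_k-s_k=\max_{i}(r_i-s_i)\ge0$, then $F_k(x,p,r)\ge F_k(x,p,s)$.
\end{enumerate}
Here (F3) is \eqref{M} applied to $r-s$. It implies that
\begin{equation}\label{shift}
F_i(x,p,r-a\one)\le F_i(x,p,r)\le F_i(x,p,r+a\one)\quad\text{for }a\ge0,\ i\in\I.
\end{equation}

A \emph{subsolution} of \eqref{P} is a bounded function $u\colon\T^n\to\R^m$ with upper semicontinuous components such that
\[
\lambda u_i(x)+F_i(x,D\varphi(x),u(x))\le0
\]
whenever $\varphi\in C^1(\T^n)$ and $u_i-\varphi$ has a local maximum at $x$. A \emph{supersolution} is defined with lower semicontinuity, local minima and the opposite inequality. A \emph{solution} is both.

We take two textbook facts for granted; see \cite{BCD,Ba}. The first is that an upper semicontinuous viscosity subsolution of $|Df|\le R$ in $\T^n$ is $R$-Lipschitz. By (F1), every subsolution $u$ of \eqref{P}, with $\lambda\ge0$, is therefore Lipschitz. It satisfies $\lambda u+F[u]\le0$ at its points of differentiability, hence almost everywhere. The second fact is stability: if $\lambda_j\to0+$ and $v^{\lambda_j}\to w$ uniformly, then $w$ is a solution of \Pz.

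\begin{lemma}\label{comp}
Let $\lambda>0$. If $u\in\Lip(\T^n)^m$ satisfies $\lambda u+F[u]\le0$ almost everywhere and $v$ is a supersolution of \eqref{P}, then $u\le v$.
\end{lemma}

\begin{proof}
Regard $u$ as a periodic function on $\R^n$ and let $u^\ep=\rho_\ep*u$, where $\rho_\ep$ is a standard mollifier supported in the ball of radius $\ep$. Choose a compact set $K$ containing $(Du_i(y),u(y))$ for all $i$ and almost all $y$, and let $\omega$ be a common modulus of continuity of the $F_i$ on $\T^n\times K$. By (F2) and Jensen's inequality, for all $(x,i)$,
\begin{align*}
\lambda u_i^\ep(x)&+F_i(x,Du_i^\ep(x),u^\ep(x))\\
&\le\int_{\R^n}\rho_\ep(x-y)\bigl[\lambda u_i(y)+F_i(x,Du_i(y),u(y))\bigr]\,dy\le\omega(\ep).
\end{align*}
Let $\theta=\max_{x,i}(u_i^\ep-v_i)(x)$ be attained at $(z,k)$. Then $v_k-u_k^\ep$ has a minimum at $z$. If $\theta\ge0$, the supersolution property and (F3) give
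\begin{align*}
0&\le\lambda v_k(z)+F_k(z,Du_k^\ep(z),v(z))\\
&\le\lambda u_k^\ep(z)-\lambda\theta+F_k(z,Du_k^\ep(z),u^\ep(z))\le\omega(\ep)-\lambda\theta .
\end{align*}
Thus $\theta\le\omega(\ep)/\lambda$ whatever its sign, and we let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Uniqueness follows from Lemma~\ref{comp}. By \eqref{shift}, the constants $-a\one$ and $a\one$ are a subsolution and a supersolution when $\lambda a\ge\max_{x,i}|F_i(x,0,0)|$. For a system satisfying (F3), Perron's method \cite[Theorem~3.3 and Lemma~4.8]{IK} provides a function $v$ between them whose upper and lower semicontinuous envelopes $v^*$ and $v_*$ are a subsolution and a supersolution. (The construction is local and applies on $\T^n$.) Then $v^*$ is Lipschitz, and $v^*\le v_*$ by Lemma~\ref{comp}. So $v$ is a Lipschitz solution.
\end{proof}

\section{Comparing two discount factors}

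The next proposition is the only step of the proof that is not routine.

\begin{proposition}\label{key}
Let $w$ be a subsolution of \Pz{} and let $\delta>0$. If $w\le v^\delta$, then $w\le v^\lambda$ for all $\lambda\in(0,\delta]$.
\end{proposition}

\begin{proof}
Set $t=\lambda/\delta\in(0,1]$ and $u=(1-t)w+tv^\delta$. Then $u$ is Lipschitz and $w\le u\le v^\delta$. By (F2), almost everywhere,
\[
F[u]\le(1-t)F[w]+tF[v^\delta]\le-t\delta v^\delta=-\lambda v^\delta\le-\lambda u .
\]
Lemma~\ref{comp} gives $u\le v^\lambda$, and hence $w\le v^\lambda$.
\end{proof}

\section{Convergence of the discounted solutions}

\begin{theorem}\label{main}
Assume \eqref{H}, \eqref{C}, \eqref{M} and \eqref{E}. As $\lambda\to0+$, the solutions $v^\lambda$ of \eqref{P} converge uniformly on $\T^n$ to a solution $v^0\in\Lip(\T^n)^m$ of \Pz.
\end{theorem}

Hypothesis \eqref{E} enters only through the usual a priori bounds, which are obtained as in \cite{DFIZ,I1}.

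\begin{lemma}\label{compact}
If \eqref{E} holds, the functions $v^\lambda$, $0<\lambda\le1$, are uniformly bounded and have a common Lipschitz constant.
\end{lemma}

\begin{proof}
Let $u$ solve \Pz{} and put $a=\|u\|$. Since $u-a\one\le0\le u+a\one$, it follows from \eqref{shift} that $u-a\one$ is a subsolution and $u+a\one$ is a supersolution of \eqref{P}. By Lemma~\ref{comp}, $v^\lambda$ lies between them, so $\|v^\lambda\|\le2a$. For $\lambda\le1$ we then have $F[v^\lambda]\le2a\one$ almost everywhere, and (F1) bounds $|Dv_i^\lambda|$ independently of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{compact} and the Arzel\`a--Ascoli theorem, the family $(v^\lambda)_{0<\lambda\le1}$ is relatively compact in $C(\T^n)^m$. Its accumulation points as $\lambda\to0+$ are Lipschitz, and they solve \Pz{} by stability. It suffices to show that any two of them, $v$ and $w$, are equal.

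Let $\ep>0$. By \eqref{shift}, $w-\ep\one$ is a subsolution of \Pz. Since $w$ is an accumulation point, $w-\ep\one\le v^\delta$ for some $\delta>0$. Proposition~\ref{key} gives $w-\ep\one\le v^\lambda$ for all $\lambda\in(0,\delta]$, and so $w-\ep\one\le v$. As $\ep$ is arbitrary, $w\le v$. By symmetry, $v=w$.
\end{proof}

\section{A formula for the limit}

The same computation describes $v^0$ in terms of $F$ alone. The result is an analogue of the formula for $\lim\lambda v^\lambda$ in \cite[Section~3]{CGMQ}. Let $\mathcal S$ be the set of subsolutions $w$ of \Pz{} for which there are $\delta>0$ and $\psi\in\Lip(\T^n)^m$ with
\begin{equation}\label{pair}
\delta w+F[\psi]\le0\quad\text{almost everywhere.}
\end{equation}

\begin{theorem}\label{formula}
Under the assumptions of Theorem~\ref{main},
\[
v_i^0(x)=\sup_{w\in\mathcal S}w_i(x)\quad\text{for all }(x,i)\in\T^n\times\I.
\]
\end{theorem}

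\begin{proof}
Given $\ep>0$, choose $\delta>0$ with $v^0-\ep\one\le v^\delta$. Then the subsolution $w=v^0-\ep\one$ satisfies \eqref{pair} with $\psi=v^\delta$. So the supremum is at least $v_i^0(x)$.

Conversely, let $w\in\mathcal S$, with $\delta$ and $\psi$ as in \eqref{pair}. By \eqref{shift} we may subtract a large multiple of $\one$ from $\psi$ and assume that $\psi\le w$. For $0<\lambda\le\delta$, set $t=\lambda/\delta$ and $u=(1-t)w+t\psi\le w$. Almost everywhere,
\[
F[u]\le(1-t)F[w]+tF[\psi]\le-\lambda w\le-\lambda u.
\]
By Lemma~\ref{comp}, $w+(\lambda/\delta)(\psi-w)\le v^\lambda$. Letting $\lambda\to0+$ gives $w\le v^0$.
\end{proof}

\section{Nonlinear coupling}

Linearity of the coupling played no part in the proofs. We therefore also recover the convergence theorem of Ishii and Jin, whose hypotheses \cite[(H1)--(H4)]{IJ} are those of the next statement.

\begin{theorem}\label{nonlinear}
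Let $F_i\in C(\T^n\times\R^n\times\R^m)$, $i\in\I$, satisfy \textup{(F1)--(F3)}, and suppose that $F[u]=0$ has a solution in $\T^n$. Then, for each $\lambda>0$, the system $\lambda v^\lambda+F[v^\lambda]=0$ has a unique solution. As $\lambda\to0+$, it converges uniformly to a Lipschitz solution of $F[u]=0$, given by the formula in Theorem~\ref{formula}.
\end{theorem}

\begin{proof}
Sections~2--5 use only the continuity of $F$, properties (F1)--(F3) and the solvability of $F[u]=0$, so they apply word for word.
\end{proof}

Condition (F2), on which Proposition~\ref{key} rests, cannot be dropped. Convergence may fail for a single equation with a nonconvex Hamiltonian \cite{Zi}, and also for a monotone system that is convex in $p$ alone \cite{I2}.

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal control and viscosity solutions of Hamilton--Jacobi--Bellman equations}, Birkh\"auser, Boston, 1997.

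\bibitem{Ba} G. Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Math\'ematiques \& Applications, vol.~17, Springer, Paris, 1994.

\bibitem{CGMQ} P. Cannarsa, S. Gaubert, C. Mendico, and M. Quincampoix, \emph{Analysis of the vanishing discount limit for optimal control problems in continuous and discrete time}, arXiv:2306.07234 (2023).

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga, and M. Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}, Invent. Math. \textbf{206} (2016), 29--55.

\bibitem{DZ} A. Davini and M. Zavidovique, \emph{Convergence of the solutions of discounted Hamilton--Jacobi systems}, Adv. Calc. Var. \textbf{14} (2021); arXiv:1702.07530.

\bibitem{EL} H. Engler and S. M. Lenhart, \emph{Viscosity solutions for weakly coupled systems of Hamilton--Jacobi equations}, Proc. London Math. Soc. (3) \textbf{63} (1991), 212--240.

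\bibitem{I0} H. Ishii, \emph{A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type}, Proc. Amer. Math. Soc. \textbf{100} (1987), 247--251.

\bibitem{I1} H. Ishii, \emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi equations. Part 1: linear coupling}, Math. Eng. \textbf{3} (2021); arXiv:1903.00244.

\bibitem{I2} H. Ishii, \emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi equations: a counterexample to the full convergence}, arXiv:2202.02507 (2022).

\bibitem{IJ} H. Ishii and L. Jin, \emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi equations. Part 2: nonlinear coupling}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1906.07979.

\bibitem{IK} H. Ishii and S. Koike, \emph{Viscosity solutions for monotone systems of second-order elliptic PDEs}, Comm. Partial Differential Equations \textbf{16} (1991), 1095--1128.

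\bibitem{IMT} H. Ishii, H. Mitake, and H. V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus}, J. Math. Pures Appl. (9) \textbf{108} (2017), 125--149.

\bibitem{MT} H. Mitake and H. V. Tran, \emph{Selection problems for a discount degenerate viscous Hamilton--Jacobi equation}, Adv. Math. \textbf{306} (2017), 684--703.

\bibitem{NZ} P. Ni and M. Zavidovique, \emph{Nonlinear selection in vanishing discount problems for Hamilton--Jacobi equations}, arXiv:2611.15399 (2026).

\bibitem{Zi} B. Ziliotto, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample}, J. Math. Pures Appl. (9) \textbf{128} (2019); arXiv:1801.06008.

\end{thebibliography}

\end{document}
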